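\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}{{\bf m}}
\newcommand{\F}{{\bf F}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\I}{{\bf I}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{A short proof of boundedness and stability for a 2-D parabolic-elliptic model of biological transport networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{6in}
{\small \textbf{Abstract:}
We consider the planar Dirichlet problem for the network formation system
\begin{equation*}
\left\{
\begin{aligned}
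&\m_t-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,\\
&-\nabla\cdot\left[(\I+\m\otimes\m)\nabla p\right]=S,
\end{aligned}
\right.
\end{equation*}
with $\gamma\ge1$. Carrillo, Li and Xie proved that, for large $\kappa$, classical solutions are bounded uniformly in time, are unique, and converge exponentially to the only steady state. We give a short proof of their theorem. Boundedness follows from Duhamel's formula and a continuity argument, while stability follows from one inequality comparing $p$ with the solution of the Poisson equation. A final section, which that proof does not use, shows that boundedness and uniqueness hold for every $\kappa>0$, and that global exponential stability holds for every $\kappa$ above the threshold of linear stability.}
\end{minipage}
\end{center}

\section{Introduction and main results}

Leaf veins and blood vessels adapt to the flow they carry. Hu and Cai \cite{HC} modelled this feedback by a local law on a graph. Its continuum version couples a conductance vector $\m(x,t)$ to a pressure $p(x,t)$ through the problem
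\begin{equation}\label{ibvp}
\left\{
\begin{aligned}
&\m_t-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,&&x\in\Omega,\ t>0,\\
&-\nabla\cdot\left[(\I+\m\otimes\m)\nabla p\right]=S,&&x\in\Omega,\ t>0,\\
&\m={\bf 0},\quad p=0,&&x\in\partial\Omega,\ t>0,\\
&\m(x,0)=\m_0(x),&&x\in\Omega.
\end{aligned}
\right.
\end{equation}
Here $\kappa>0$ is the diffusivity, $\gamma$ the metabolic exponent and $S=S(x)$ the source. Steady states solve
\begin{equation}\label{stat}
\left\{
\begin{aligned}
&-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,&&x\in\Omega,\\
&-\nabla\cdot\left[(\I+\m\otimes\m)\nabla p\right]=S,&&x\in\Omega,\\
&\m={\bf 0},\quad p=0,&&x\in\partial\Omega.
\end{aligned}
\right.
\end{equation}
One of them is the semi-trivial state $({\bf 0},p^*)$, where
\begin{equation}\label{poisson}
-\Delta p^*=S\ \text{ in }\Omega,\qquad p^*=0\ \text{ on }\partial\Omega.
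\end{equation}

Haskovec, Markowich and Perthame \cite{HMP} constructed global weak solutions and local mild solutions of \eqref{ibvp}. They also studied the linear stability of $({\bf 0},p^*)$, and showed that in one dimension it is the only steady state when $\kappa$ is large. Xu estimated the life-span of classical solutions \cite{Xu1}, studied strong solutions in the plane \cite{Xu2}, and proved interior H\"older continuity of planar weak solutions \cite{Xu3}. For the Cauchy problem in $\R^2$, Shen and Li \cite{SL} obtained global strong solutions when the diffusivity is large. Uniform-in-time bounds and global stability for \eqref{ibvp} are due to Carrillo, Li and Xie \cite{CLX}. Our purpose is to give a simpler proof of their main result, which is the following.

\begin{theorem}[{\cite[Theorem 1.1]{CLX}}]\label{main}
Assume that $\Omega\subset\R^2$ is a smooth bounded domain, $\gamma\ge1$, $S\in H^2$, and $\m_0\in(C^{2+\alpha}(\overline\Omega))^2$ for some $\alpha\in(0,1)$. There is $\widetilde\kappa>0$ such that the following hold for all $\kappa>\widetilde\kappa$.
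\begin{itemize}
\item[i)] Every classical solution of \eqref{ibvp} satisfies, with $C$ independent of $t$,
\begin{equation}\label{bound}
\|\m(t)\|_{H^2}+\|(\m\cdot\nabla p)(t)\|_{H^2}+\|p(t)\|_{H^3}\le C,\qquad t>0.
\end{equation}
\item[ii)] Problem \eqref{ibvp} has at most one classical solution.
\item[iii)] The only classical solution of \eqref{stat} is $({\bf 0},p^*)$.
\item[iv)] With $C$ independent of $t$, and $\mu>0$ independent of $\kappa$ and $t$,
\begin{equation}\label{decay}
\|\m(t)\|_{L^\infty}+\|p(t)-p^*\|_{H^2}\le Ce^{-\mu\kappa t},\qquad t>0.
\end{equation}
\end{itemize}
\end{theorem}

The number $\widetilde\kappa$ may depend on $\m_0$. It does so in \cite{CLX}, through the initial energy in Lemma 2.2 there, and it does so in our first proof. A short additional argument removes this dependence and gives more. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$, and put $\delta=1$ if $\gamma=1$ and $\delta=0$ if $\gamma>1$. Let $\kappa_*$ be the least nonnegative number such that
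\begin{equation}\label{kstar}
\|\bu\cdot\nabla p^*\|_{L^2}^2\le\kappa_*\|\nabla\bu\|_{L^2}^2+\delta\|\bu\|_{L^2}^2\qquad\text{for all }\bu\in(H_0^1)^2.
\end{equation}
Since $p^*\in H^4\subset C^2(\overline\Omega)$, Poincar\'e's inequality gives $\kappa_*\le\|\nabla p^*\|_{L^\infty}^2/\lambda_1<\infty$.

\begin{theorem}\label{extra}
Under the assumptions of Theorem \ref{main}, statements i) and ii) hold for every $\kappa>0$. If $\kappa>\kappa_*$, then iii) holds, and so does \eqref{decay} with $\mu\kappa$ replaced by $\lambda_1(\kappa-\kappa_*)/2$. In particular, any positive $\widetilde\kappa\ge2\kappa_*$ works in Theorem \ref{main} for all initial data, with $\mu=\lambda_1/4$.
\end{theorem}

\begin{remark}
The linearization of \eqref{ibvp} at $({\bf 0},p^*)$ is $\bu_t=\kappa\Delta\bu+(\bu\cdot\nabla p^*)\nabla p^*-\delta\bu$. By Rayleigh's principle it has a growing mode when $0<\kappa<\kappa_*$. Thus global stability holds down to the threshold of linear stability, as suggested in \cite[Remark 1.3]{CLX}. We do not study the transition itself.
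\end{remark}

\noindent{\bf Main ideas and outline of the proof.}
The proof in \cite{CLX} starts from the dissipation of the energy. It then bounds $\Delta p$ and $\nabla\Delta p$ by precise powers of $\|\Delta\m\|_{L^2}$, so that an $H^2$ energy estimate can be closed, separately for $\gamma=1$ and $\gamma>1$. A further $H^2$ estimate handles steady states. We replace these steps by two observations.

First, the growth rate of the elliptic estimates is irrelevant. The reaction term is bounded in $H_0^1$ as long as $\m$ stays in a ball of $W^{1,4}$, and it enters Duhamel's formula with a factor $1/\kappa$. For large $\kappa$, therefore, $\m$ cannot leave the ball. This is the usual perturbation argument for semilinear equations \cite{Henry}. Perturbation arguments were applied to \eqref{ibvp} on finite time intervals in \cite{HMP,Xu1}.

Second, one always has $\|\m\cdot\nabla p\|_{L^2}\le\|\m\cdot\nabla p^*\|_{L^2}$. This gives both the uniqueness of the steady state and the decay in $L^2$, with no higher-order estimate. It comes from the test function $p-p^*$, which \cite[Lemma 4.1]{CLX} uses for the convergence of the pressure. Our concluding interpolation is also as in that lemma.

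Section \ref{s2} treats boundedness and uniqueness, Section \ref{s3} treats steady states, and Section \ref{s4} completes the proof of Theorem \ref{main}. Section \ref{s5} is needed only for Theorem \ref{extra}. The Appendix states the standard linear estimates that we use.

\medskip
\noindent{\bf Notation.}
A classical solution of \eqref{ibvp} is a solution with
\[
\m\in C^{1,0}(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty)),\qquad p\in C^{2,0}(\overline\Omega\times(0,\infty)).
\]
In particular $\m_0={\bf 0}$ on $\partial\Omega$. Section \ref{s5} needs only the continuity of $\m$, and not that of $\nabla\m$, at $t=0$. Norms are taken over $\Omega$, with Euclidean length for vectors, and $e^{\tau\Delta}$ is the Dirichlet heat semigroup. We write
\[
A=\I+\m\otimes\m,\qquad \cL=-\nabla\cdot(A\nabla\,\cdot\,),\qquad v=\m\cdot\nabla p,\qquad \F=v\nabla p-|\m|^{2(\gamma-1)}\m.
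\]
The system then reads $\m_t=\kappa\Delta\m+\F$, $\cL p=S$, and the second equation is equivalent to
\begin{equation}\label{diff}
-\Delta(p-p^*)=\nabla\cdot(v\m).
\end{equation}
We call $(\m,p)$ \emph{admissible} if $\m$ and $p$ belong to $C^2(\overline\Omega)$, vanish on $\partial\Omega$, and satisfy $\cL p=S$. Classical steady states are admissible, and so are classical solutions at each time $t>0$. All constants may depend on $\Omega$, $S$ and $\gamma$.

\section{Boundedness and uniqueness of classical solutions}\label{s2}

We begin with the pressure equation, in which $\kappa$ does not appear.

\begin{lemma}\label{ell}
Let $R>0$ and $2<\rho<\infty$. There are constants $K(\rho,R)$ and $K'(R)$ such that every admissible pair has the following properties.
\begin{itemize}
\item[(a)] If $\|\m\|_{W^{1,\rho}}\le R$, then $\|p\|_{W^{2,\rho}}+\|\nabla\F\|_{L^2}\le K(\rho,R)$.
\item[(b)] If $\|\m\|_{H^2}\le R$, then $\|v\|_{H^2}+\|p\|_{H^3}\le K'(R)$.
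\end{itemize}
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\rho$ and $R$.

(a) The space $W^{1,\rho}\subset L^\infty$ is an algebra, so $A$ is bounded in $W^{1,\rho}$. By Lemma \ref{A1}, $p$ is bounded in $W^{2,\rho}$. Since $\gamma\ge1$, $\F$ is a $C^1$ function of $(\m,\nabla p)$. Both arguments are bounded in $W^{1,\rho}$, and the chain rule bounds $\nabla\F$ in $L^\rho\subset L^2$.

(b) The space $H^2\subset W^{1,4}$ is an algebra, so $A$ is bounded in $H^2$. By (a), $\nabla p$ is bounded in $W^{1,4}\subset L^\infty$. In the sense of distributions,
\begin{align*}
\cL\partial_kp&=\partial_kS+\nabla\cdot\big((\partial_kA)\nabla p\big),\\
\cL v&=\sum_{k=1}^2\Big(m_k\,\cL\partial_kp+(\cL m_k)\,\partial_kp-2A\nabla m_k\cdot\nabla\partial_kp\Big).
\end{align*}
Both right-hand sides are bounded in $L^2$: after expansion, each term other than $\partial_kS$ is a product of type $L^2\cdot L^\infty$ or $L^4\cdot L^4\cdot L^\infty$. Moreover $v\in H_0^1$, because $\m$ vanishes on $\partial\Omega$. Hence Lemma \ref{A1} bounds $v$ in $H^2$. Then $v\m$ is bounded in $H^2$, and \eqref{diff} and \eqref{lap} bound $p$ in $H^3$.
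\end{proof}

The heat semigroup supplies the small factor.

\begin{lemma}\label{duh}
Let $(\m,p)$ be a classical solution with $\|\nabla\F(s)\|_{L^2}\le K$ for $0<s<t$. Then
\[
\|\Delta\m(t)\|_{L^2}\le\|\Delta\m_0\|_{L^2}+\frac{c_0K}{\kappa},\qquad c_0:=\sqrt{2\pi/\lambda_1}.
\]
\end{lemma}

\begin{proof}
For $f\in H_0^1$, expansion in Dirichlet eigenfunctions gives
\[
\|\Delta e^{\tau\Delta}f\|_{L^2}\le\sup_{\lambda\ge\lambda_1}\big(\lambda^{1/2}e^{-\lambda\tau}\big)\|\nabla f\|_{L^2}\le\tau^{-1/2}e^{-\lambda_1\tau/2}\|\nabla f\|_{L^2}.
\]
As $\F$ vanishes on $\partial\Omega$, we may use this in Duhamel's formula
\begin{equation}\label{duhamel}
\m(t)=e^{\kappa t\Delta}\m_0+\int_0^te^{\kappa(t-s)\Delta}\F(s)\,ds.
\end{equation}
The claim follows from $\|\Delta e^{\kappa t\Delta}\m_0\|_{L^2}\le\|\Delta\m_0\|_{L^2}$ and $\int_0^\infty(\kappa s)^{-1/2}e^{-\lambda_1\kappa s/2}\,ds=c_0/\kappa$.
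\end{proof}

These two lemmas already give the uniform bound.

\begin{lemma}\label{bdd}
There is $\widehat\kappa>0$ such that every classical solution satisfies \eqref{bound} when $\kappa>\widehat\kappa$.
\end{lemma}

\begin{proof}
Choose $c_1$ so that $\|\bu\|_{W^{1,4}}\le c_1\|\Delta\bu\|_{L^2}$ for $\bu\in H^2\cap H_0^1$, and set
\[
R=c_1\big(\|\Delta\m_0\|_{L^2}+1\big),\qquad\widehat\kappa=c_0K(4,R).
\]
Let $\kappa>\widehat\kappa$. The function $t\mapsto\|\m(t)\|_{W^{1,4}}$ is continuous and starts below $R$. If it is at most $R$ on $[0,t]$, then Lemmas \ref{ell}(a) and \ref{duh} give
\begin{equation}\label{H2}
\|\Delta\m(t)\|_{L^2}\le\|\Delta\m_0\|_{L^2}+\widehat\kappa/\kappa<\|\Delta\m_0\|_{L^2}+1,
\end{equation}
and so $\|\m(t)\|_{W^{1,4}}<R$. Hence the function never reaches $R$, and \eqref{H2} holds for all $t>0$. Now \eqref{lap} and Lemma \ref{ell}(b) yield \eqref{bound}.
\end{proof}

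Uniqueness of bounded solutions requires no condition on $\kappa$.

\begin{lemma}\label{uniq}
For any $\kappa>0$, at most one classical solution of \eqref{ibvp} satisfies \eqref{bound}.
\end{lemma}

\begin{proof}
Let $(\m_i,p_i)$, $i=1,2$, be two such solutions, and put $\bw=\m_1-\m_2$. By \eqref{bound}, $\m_i$ and $\nabla p_i$ are uniformly bounded. Testing
\[
-\nabla\cdot\big(A_1\nabla(p_1-p_2)\big)=\nabla\cdot\big((A_1-A_2)\nabla p_2\big)
\]
with $p_1-p_2$ and using $A_1\ge\I$ gives $\|\nabla(p_1-p_2)\|_{L^2}\le C\|\bw\|_{L^2}$. Since $\F$ is locally Lipschitz in $(\m,\nabla p)$, it follows that $\|\F_1-\F_2\|_{L^2}\le C\|\bw\|_{L^2}$. Therefore $\frac{d}{dt}\|\bw\|_{L^2}^2\le2C\|\bw\|_{L^2}^2$. As $\bw(0)={\bf 0}$, Gronwall's lemma gives $\bw={\bf 0}$, and then $p_1=p_2$.
\end{proof}

\section{Uniqueness of stationary solutions}\label{s3}

The next lemma bounds the reaction term by its linearization at $({\bf 0},p^*)$, however large $\m$ is.

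\begin{lemma}\label{comp}
Every admissible pair satisfies
\begin{equation}\label{key}
\|\m\cdot\nabla p\|_{L^2}\le\|\m\cdot\nabla p^*\|_{L^2}\qquad\text{and}\qquad\int_\Omega\F\cdot\m\,dx\le\kappa_*\|\nabla\m\|_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{diff} with $p-p^*$ gives
\[
\|\nabla(p-p^*)\|_{L^2}^2+\|v\|_{L^2}^2=\int_\Omega v\,(\m\cdot\nabla p^*)\,dx,
\]
and the first inequality follows by Cauchy--Schwarz. Together with \eqref{kstar}, it implies
\[
\int_\Omega\F\cdot\m\,dx=\|v\|_{L^2}^2-\int_\Omega|\m|^{2\gamma}dx\le\|\m\cdot\nabla p^*\|_{L^2}^2-\delta\|\m\|_{L^2}^2\le\kappa_*\|\nabla\m\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{steady}
If $\kappa>\kappa_*$, then $({\bf 0},p^*)$ is the only classical solution of \eqref{stat}.
\end{corollary}

\begin{proof}
A steady state satisfies $\kappa\|\nabla\m\|_{L^2}^2=\int_\Omega\F\cdot\m\,dx\le\kappa_*\|\nabla\m\|_{L^2}^2$. Thus $\m={\bf 0}$, and $p$ solves \eqref{poisson}.
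\end{proof}

\section{Stability of the steady state. Proof of Theorem \ref{main}}\label{s4}

The same inequality gives the decay of time-dependent solutions.

\begin{lemma}\label{stab}
Let $\kappa>\kappa_*$, and let $(\m,p)$ be a classical solution satisfying \eqref{bound}. Then, with $C$ independent of $t$,
\[
\|\m(t)\|_{L^\infty}+\|p(t)-p^*\|_{H^2}\le Ce^{-\lambda_1(\kappa-\kappa_*)t/2},\qquad t>0.
\]
\end{lemma}

\begin{proof}
By \eqref{key} and Poincar\'e's inequality,
\[
\frac12\frac{d}{dt}\|\m\|_{L^2}^2\le-(\kappa-\kappa_*)\|\nabla\m\|_{L^2}^2\le-\lambda_1(\kappa-\kappa_*)\|\m\|_{L^2}^2,
\]
so that $\|\m(t)\|_{L^2}\le e^{-\lambda_1(\kappa-\kappa_*)t}\|\m_0\|_{L^2}$. From \eqref{diff}, \eqref{lap} and \eqref{bound} we get
\[
\|p-p^*\|_{H^2}\le C\big(\|\nabla v\|_{L^2}\|\m\|_{L^\infty}+\|v\|_{L^\infty}\|\nabla\m\|_{L^2}\big)\le C\big(\|\m\|_{L^\infty}+\|\m\|_{H^1}\big).
\]
Finally, $\|\m\|_{L^\infty}+\|\m\|_{H^1}\le C\|\m\|_{L^2}^{1/2}$ by \eqref{GN} and \eqref{bound}.
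\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\widetilde\kappa=\max\{\widehat\kappa,2\kappa_*\}$. Lemma \ref{bdd} gives i), Lemma \ref{uniq} then gives ii), and Corollary \ref{steady} gives iii). Since $\kappa-\kappa_*\ge\kappa/2$, Lemma \ref{stab} gives iv) with $\mu=\lambda_1/4$.
\end{proof}

\section{Boundedness for all diffusivities. Proof of Theorem \ref{extra}}\label{s5}

Only Lemma \ref{bdd} required $\kappa$ to be large in terms of $\m_0$. To replace it, we use Meyers' estimate \cite{Meyers} with a gain of integrability of order $1/M$, where $M^2$ bounds the ellipticity ratio. This order is known; see \cite{LN} for the sharp planar exponent. The proof below combines Meyers' interpolation argument with the reflection used by Eyre and Milton \cite{EM} for composites. Meyers' estimate was applied to \eqref{ibvp}, with $\m$ assumed bounded, in \cite[Lemma 2.7]{Xu1}. The comparison argument for $|\m|^2$ appears in \cite[Lemma 2.2]{Xu2}.

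\begin{lemma}\label{mey}
There is $c\in(0,\frac14]$, depending only on $\Omega$, with the following property. If $(\m,p)$ is admissible, $M\ge1$ and $1+|\m|^2\le M^2$, then
\[
\|\nabla p\|_{L^q}\le4\|\nabla p^*\|_{L^q},\qquad\text{where}\quad\frac1q=\frac12-\frac cM.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $(L^2)^2$ onto $\nabla H_0^1$. The reflection $\mathcal R=2\Pi-\mathrm{Id}$, extended to complex vector fields, is an isometry of $L^2$. By \eqref{CZ}, its norm on $L^4$ is at most some $N\ge1$. Fix $c\in(0,\frac14]$ with $N^{4c}\le\frac32$. The Riesz--Thorin theorem gives
\[
\|\mathcal R\|_{L^q\to L^q}\le N^{4c/M}\le\Big(\frac32\Big)^{1/M}\le1+\frac1{2M}.
\]
Set $\bu=(A+M\I)\nabla p$ and $\bw=(A-M\I)\nabla p$. Since $\Pi(A\nabla p)=\nabla p^*$ and $\Pi\nabla p=\nabla p$, we have
\[
\bu=2\nabla p^*-\mathcal R\bw.
\]
The eigenvalues of $A$ lie in $[1,M^2]$. Hence $|\bu|\ge M|\nabla p|$ and $|\bw|\le\frac{M-1}{M+1}|\bu|\le(1-\frac1M)|\bu|$ pointwise. It follows that
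\[
\|\bu\|_{L^q}\le2\|\nabla p^*\|_{L^q}+\Big(1-\frac1{2M}\Big)\|\bu\|_{L^q},
\]
and so $M\|\nabla p\|_{L^q}\le\|\bu\|_{L^q}\le4M\|\nabla p^*\|_{L^q}$.
\end{proof}

This gain is enough to make the estimate for $|\m|^2$ close.

\begin{lemma}\label{sup}
For every $\kappa>0$, classical solutions satisfy $\|\m(t)\|_{L^\infty}\le C(1+\|\m_0\|_{L^\infty}+\kappa^{-2})$ for all $t>0$, with $C$ independent of $\kappa$, $\m_0$ and $t$.
\end{lemma}

\begin{proof}
Fix $T>0$, define $M\ge1$ by $M^2=1+\max_{\overline\Omega\times[0,T]}|\m|^2$, and take $q\in(2,4]$ from Lemma \ref{mey}. Testing $\cL p=-\Delta p^*$ with $p$ gives $\|v\|_{L^2}\le\|\nabla p^*\|_{L^2}$. Since $v^2\le M^{1/2}|v|^{3/2}|\nabla p|^{1/2}$, H\"older's inequality shows that, on $(0,T]$,
\[
\|v^2\|_{L^r}\le M^{1/2}\|v\|_{L^2}^{3/2}\|\nabla p\|_{L^q}^{1/2}\le CM^{1/2},\qquad\frac1r:=\frac34+\frac1{2q}=1-\frac c{2M}.
\]
The function $z=|\m|^2$ vanishes on $\partial\Omega$ and satisfies $z_t-\kappa\Delta z\le2v^2$. The positivity of the heat semigroup and \eqref{heat1} therefore give
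\[
M^2\le1+\|\m_0\|_{L^\infty}^2+\frac{C}{\kappa}\,\frac{M^{1/2}}{1-1/r}\le1+\|\m_0\|_{L^\infty}^2+\frac{C}{\kappa}M^{3/2}.
\]
The constants do not depend on $T$ or $M$, and Young's inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
Let $\kappa>0$. By Lemmas \ref{sup} and \ref{mey}, there is $q>2$ such that $\m$ is bounded in $L^\infty$ and $\nabla p$ in $L^q$, uniformly in time. Thus $\F$ is uniformly bounded in $L^{q/2}$. We also have $\|e^{\kappa t\Delta}\m_0\|_{W^{1,q}}\le C\|\Delta\m_0\|_{L^2}$. Hence \eqref{duhamel} and \eqref{heat2} bound $\m$ uniformly in $W^{1,q}$. Lemmas \ref{ell}(a), \ref{duh} and \ref{ell}(b), applied in this order, now give \eqref{bound}. The remaining assertions follow from Lemma \ref{uniq}, Corollary \ref{steady} and Lemma \ref{stab}.
\end{proof}

\appendix
\section{Appendix}

We collect the standard estimates used above, for a smooth bounded domain $\Omega\subset\R^2$. If $u\in H_0^1$ and $\Delta u\in H^k$, then \cite[Theorem 8.13]{GT} gives
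\begin{equation}\label{lap}
\|u\|_{H^{k+2}}\le C\|\Delta u\|_{H^k}.
\end{equation}
For $u\in H^2$, the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\|u\|_{L^\infty}+\|u\|_{H^1}\le C\|u\|_{L^2}^{1/2}\|u\|_{H^2}^{1/2}.
\end{equation}
The following is the usual $W^{2,s}$ estimate, with the dependence of its constant recorded.

\begin{lemma}\label{A1}
Let $2<\rho<\infty$, and let $A\in C^1(\overline\Omega)$ be a symmetric matrix field with $A\ge\I$ and $\|A\|_{W^{1,\rho}}\le R$. Put $\cL=-\nabla\cdot(A\nabla\,\cdot\,)$. If $u\in H_0^1$ and $\cL u\in L^2$, then $u\in H^2$. Moreover, for $s\in\{2,\rho\}$ and $u\in W^{2,s}\cap H_0^1$,
\[
\|u\|_{W^{2,s}}\le C(\Omega,\rho,R)\|\cL u\|_{L^s}.
\]
\end{lemma}

\begin{proof}
The first assertion is \cite[Theorem 8.12]{GT}. By Morrey's embedding, $R$ controls the supremum and the modulus of continuity of $A$. Thus \cite[Theorem 9.13]{GT} gives
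\[
\|u\|_{W^{2,s}}\le C\big(\|A:D^2u\|_{L^s}+\|u\|_{L^s}\big)\le C\big(\|\cL u\|_{L^s}+\|u\|_{W^{1,\sigma}}\big),\qquad\frac1\sigma=\frac1s-\frac1\rho,
\]
where we used $A:D^2u=-\cL u-(\nabla\cdot A)\cdot\nabla u$. The embedding $W^{2,s}\subset W^{1,\sigma}$ is compact, so $\|u\|_{W^{1,\sigma}}\le\varepsilon\|u\|_{W^{2,s}}+C_\varepsilon\|u\|_{L^2}$ for every $\varepsilon>0$. Finally, testing with $u$ gives $\|u\|_{L^2}\le\lambda_1^{-1}\|\cL u\|_{L^2}$.
\end{proof}

The last three estimates are used only in Section \ref{s5}. If $u\in H_0^1$ and $\Delta u=\nabla\cdot{\bf f}$ with ${\bf f}\in L^4$, then \cite[Theorem 0.5]{JK} gives
\begin{equation}\label{CZ}
\|\nabla u\|_{L^4}\le C\|{\bf f}\|_{L^4}.
\end{equation}
Domination by the Gaussian kernel gives $\|e^{\tau\Delta}\|_{L^r\to L^\infty}\le(4\pi\tau)^{-1/r}$. For $\tau\ge1$, writing $e^{\tau\Delta}=e^{\Delta/2}e^{(\tau-1)\Delta}e^{\Delta/2}$ gives $\|e^{\tau\Delta}\|_{L^1\to L^\infty}\le Ce^{-\lambda_1\tau}$. Consequently,
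\begin{equation}\label{heat1}
\int_0^\infty\|e^{\tau\Delta}\|_{L^r\to L^\infty}\,d\tau\le\frac{C(\Omega)}{1-1/r},\qquad1<r\le2.
\end{equation}
For $2<q<\infty$ and $\frac12+\frac1q<\beta<1$, by \cite[Theorems 1.4.3 and 1.6.1]{Henry} there are $C,\nu>0$ such that
\begin{equation}\label{heat2}
\|e^{\tau\Delta}f\|_{W^{1,q}}\le C\tau^{-\beta}e^{-\nu\tau}\|f\|_{L^{q/2}},\qquad\tau>0.
\end{equation}

\end{document}
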